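\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\CC{\mathbf C}
\def\RR{\mathbf R}
\def\ZZ{\mathbf Z}
\def\PP{\mathbf P}
\def\BB{\mathbf B}
\def\ee{\mathbf e}
\def\ii{\mathbf i}
\def\cM{\mathcal M}
\def\cD{\mathcal D}
\def\cV{\mathcal V}

\begin{document}
\title[Period maps of cyclic coverings]
{Period maps of cyclic coverings of $\PP^2$ and their inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the period map to $\BB\times\CC^2$ given by the mixed Hodge
structure of a cyclic covering of $\PP^2$ branching along a special
configuration of $6$ lines, for arbitrary degree and exponents.
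Up to symmetry, it has a single valued inverse for exactly seven systems of
exponents. Two of them were known. For the other five we express the image
and the inverse by theta functions.
We prove a generic Torelli theorem in every degree. For totally ramified
coverings, which include those of prime degree, we invert the period map of
all characters by theta functions.
We also determine the complex parameters for which the Schwarz map of
Appell's system $F_2(a;b_1,b_2;a,a)$ has a single valued inverse.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Introduction}
A cyclic covering of $\PP^2$ branching along lines may have more moduli than
its pure Hodge structure detects. This happens for the \emph{special
configurations}, which consist of the lines
$$
\ell_1=p,\quad \ell_2=q,\quad \ell_3=1-p,\quad \ell_4=1-q,\quad
\ell_5=1-x_1p-x_2q
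$$
and the line $\ell_6$ at infinity. Their moduli space is
$$
\cM=\{(x_1,x_2)\in\CC^2\mid x_1x_2(1-x_1)(1-x_2)(1-x_1-x_2)\neq0\}.
$$
Consider a cyclic covering $X$ which ramifies along the six lines, but not
along the exceptional curves over the two triple points. It is obtained by
adjoining
\begin{equation}\label{cover}
v=p^{b_1-1}(1-p)^{a-b_1-1}q^{b_2-1}(1-q)^{a-b_2-1}(1-x_1p-x_2q)^{-a},
\end{equation}
where $a,b_1,b_2$ are rational numbers such that
\begin{equation}\label{nonint}
a,\ b_1,\ b_2,\ a-b_1,\ a-b_2\notin\ZZ .
\end{equation}
Its degree $N\geq3$ is their least common denominator. We set
\begin{equation}\label{mu}
\mu=(\mu_1,\mu_2,\mu_3,\mu_4)=(1-b_1,\ a-b_2,\ b_2,\ 1-a+b_1).
\end{equation}

For $(a,b_1,b_2)=(\frac23,\frac13,\frac13)$, Matsumoto and Terasoma \cite{MT}
used the mixed Hodge structure of $X$ relative to a curve $E_2$ to define a
period map to $\cD=\BB\times\CC^2$, where $\BB$ is the right half plane. They
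expressed its image and its inverse by theta functions. Matsumoto, Osafune
and Terasoma \cite{MOT} obtained analogous results for
$(\frac12,\frac14,\frac14)$. Both papers build on the study of reducible
Appell systems in \cite{MSTY}. In this paper, we determine how far these
results extend.

In \S\ref{sec:cover}, we define the period map $per$ to $\cD$ for every
covering and every faithful character whose part of $H^2(X)$ has two Hodge
types. After a shift of the parameters by integers, this condition means
$0<\mu_i<1$ for all $i$.
In \S\ref{sec:curve} and \S\ref{sec:period}, we prove that \emph{$per$ has a
single valued inverse if and only if $\mu$ is one of}
\begin{gather*}
\tfrac13(1,1,2,2),\quad \tfrac14(1,1,3,3),\quad \tfrac14(1,2,2,3),\\
\tfrac16(2,3,3,4),\quad \tfrac16(1,4,4,3),\quad
\tfrac16(1,3,3,5),\quad \tfrac16(1,2,4,5),
\end{gather*}
up to permutations and $\mu\mapsto1-\mu$ (Theorem \ref{thm:list}). The first
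two are the cases of \cite{MT} and \cite{MOT}. In all seven cases we obtain
an isomorphism
$$
\cM\simeq V(\vartheta)^0/G,
$$
where $G$ is the monodromy group and $V(\vartheta)^0$ is an explicit open
subset of the zero locus of a theta function $\vartheta$. In
\S\ref{sec:theta}, we give $\vartheta$ by series, and we write the inverse by
theta quotients in the five new cases (Theorems \ref{thm:theta} and
\ref{thm:inverse}). Some new features appear. In the fifth case the triangle
group is cocompact, and in the last two cases the theta divisor has a node.

For $N\neq3,4,6$ the image of $per$ satisfies no holomorphic equation.
Nevertheless, we show in \S\ref{sec:general} that $per$ determines a very
general configuration up to permutations of equal exponents
(Theorem \ref{thm:generic}). If $X$ is totally ramified along the lines, for
example if $N$ is any odd prime, we show that the periods of all characters
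together determine every configuration by a theta formula
(Theorem \ref{thm:prime}). We do not know a global statement of this kind for
general partially ramified coverings.

For general parameters, $per$ differs from the Schwarz map of Appell's system
$F_2(a;b_1,b_2;a,a)$. In \S\ref{sec:appell}, we treat the latter for all
complex parameters satisfying (\ref{nonint}). It has a single valued inverse
only for the parameters of \cite{MT} and \cite{MOT} and their duals
(Theorem \ref{thm:appell}).

Some ingredients are known. The change of variables in
Proposition \ref{prop:product} is taken from \cite{MSTY} and \cite{MT}.
Families of genus two with triangle monodromy groups are classified in
\cite[Appendix B]{MSTY}, and the embedding of genus three curves in
$(1,2)$-polarized surfaces goes back to Barth \cite{B}. The use of areas of
polygons in \S\ref{sec:curve} follows Thurston \cite{T}.
Theorem \ref{thm:prime} is an application of Fay's trisecant identity
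\cite{F}. For formulas relating branch points of cyclic curves to theta
constants, see \cite{Ko} and \cite{Kp}.

\subsection{Notations}
\begin{enumerate}
\item We set $\ee(x)=\exp(2\pi\ii x)$, $\omega=\ee(1/N)$ and
$\BB=\{\eta\in\CC\mid\Re\eta>0\}$. The fractional part of $x$ is
$\langle x\rangle$.
\item The covering group is generated by $\rho$, and $\chi$ is the character
with $\chi(\rho)=\omega$. The eigenspace of $\rho^*$ on $V$ with eigenvalue
$\omega^k$ is $V(\chi^k)$. Cohomology groups have complex coefficients.
\item The universal covering of $Y$ is $\widetilde Y$. A map on
$\widetilde Y$ \emph{has a single valued inverse} if any two points with the
same image lie over the same point of $Y$.
\end{enumerate}

\section{Cyclic coverings branching along special configurations}
\label{sec:cover}

\subsection{The monodromy curve}
We take for $X$ the normalization of $\PP^1\times\PP^1$ in $\CC(p,q,v)$, with
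$\rho^*v=\omega v$. The curve $E_2\subset X$ is the inverse image of
$p=\infty$. We set
$$
t=\frac{1-x_1-x_2}{(1-x_1)(1-x_2)},\qquad
(u_1,u_2,u_3,u_4)=(0,1,1/t,\infty),
$$
$T=\CC-\{0,1\}$ and $U_t=\PP^1-\{u_1,\dots,u_4\}$. The formulas
\begin{equation}\label{xtu}
x_1=1-u,\qquad x_2=\frac{(1-t)u}{1-tu}
\end{equation}
identify $\cM$ with $\{(t,u)\mid t\in T,\ u\in U_t\}$, the moduli space of
five ordered points on $\PP^1$. Let $C=C_t$ and $F$ be the smooth $N$-fold
cyclic coverings of $\PP^1$ given by the $N$-th powers of the equations
$$
C:\ w=u^{-\mu_1}(1-u)^{-\mu_2}(1-tu)^{-\mu_3},\qquad
F:\ w'=r^{b_2-1}(1-r)^{a-b_2-1}.
$$
The element $\rho$ multiplies $w$ and $w'$ by $\omega$. The curve $C$ is
connected, while $F$ may be disconnected. Let $C^0$ and $F^0$ be the
complements of the ramification points, and let $\Sigma\subset C$ be the
fiber over $u=1-x_1$. We recall that
\begin{equation}\label{CW}
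\dim H^0(C,\Omega^1_C)(\chi^k)=\sum_i\langle k\mu_i\rangle-1
\qquad(k\not\equiv0\bmod N).
\end{equation}

\begin{proposition}\label{prop:product}
Suppose that $ka,k\mu_1,\dots,k\mu_4\notin\ZZ$. Then $H^1(F)(\chi^k)$ is one
dimensional, and locally on $\cM$ there is a flat isomorphism
$$
H^2(X,E_2)(\chi^k)\simeq H^1(F)(\chi^k)\otimes H^1(C,\Sigma)(\chi^k)
$$
compatible with the Hodge and weight filtrations.
\end{proposition}

\begin{proof}
Let $X^0$ be the complement in $X$ of the ramification curves and of the
fibers over $p=1/x_1$ and $p=(1-x_2)/x_1$. The substitution
$$
p=\frac{-u}{1-x_1-u},\qquad q=\frac{(1-x_1p)r}{x_2r+1-x_2-x_1p}
$$
gives $v\,dp\wedge dq=c\,w\,du\wedge w'dr$, where $c\neq0$ depends only on
$(x_1,x_2)$. It identifies $X^0$ with
$(F^0\times C^0)/\langle\rho^{-1}\times\rho\rangle$, and $E_2\cap X^0$ with
the image of $F^0\times\Sigma$.

Consider the $\chi^k$-part of the direct image of the constant sheaf from $X$
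to $\PP^1\times\PP^1$. By the assumption, it vanishes along the five branch
curves. Outside these curves, each of the two removed fibers is a copy of
$\CC^\times$, on which the sheaf has rank one and non-trivial monodromy. So
$X-X^0$ does not contribute to the $\chi^k$-part of cohomology with compact
support, and
$H^2(X,E_2)(\chi^k)=H^2_c(X^0-E_2)(\chi^k)$.
In the same way, $H^1_c(C^0-\Sigma)(\chi^k)=H^1(C,\Sigma)(\chi^k)$, and
$H^*_c(F^0)(\chi^k)=H^1(F)(\chi^k)$ is one dimensional. The K\"unneth formula
gives the isomorphism. All maps used are morphisms of mixed Hodge structures.
\end{proof}

\subsection{The period map}
The covering depends only on the parameters modulo $\ZZ$. By (\ref{CW}), the
pure part of $H^2(X,E_2)(\chi)$ has two Hodge types exactly when
$\sum\langle\mu_i\rangle=2$. Until the end of \S\ref{subsec:generic} we
therefore assume that
\begin{equation}\label{ball}
0<\mu_i<1,\qquad \mu_1+\dots+\mu_4=2.
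\end{equation}
By Proposition \ref{prop:product}, the Hodge filtrations on the $\chi$-part
and the $\overline\chi$-part of $H^2(X,E_2)$ are given by the lines spanned by
$$
\psi_1=\mathrm{const}\cdot\prod_i(u-u_i)^{-\mu_i}du,\qquad
\psi_2=\mathrm{const}\cdot\prod_i(u-u_i)^{\mu_i-1}du .
$$
Here and below, a factor with $u_i=\infty$ is omitted.

Let $W$ be the summand of $H_1(C,\RR)$ on which $\rho$ has the eigenvalues
$\omega^{\pm1}$. We regard it as a complex plane by letting $\omega$ act as
$\rho$. Its dual is $H^1(C)(\chi)$. Let $\Lambda\subset W$ be the projection
of $H_1(C,\ZZ)$. It is a $\ZZ[\omega]$-module which spans $W$. The hermitian
form $Q(\varphi)=\frac{\ii}2\int_C\varphi\wedge\overline\varphi$ on
$H^1(C)(\chi)$ has signature $(1,1)$, with orthogonal basis
$\psi_1,\overline{\psi_2}$. We choose a basis $\beta_1,\beta_2$ of $W$ such
that
$$
Q(\varphi)=\Re\Big(\int_{\beta_1}\varphi\cdot
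\overline{\int_{\beta_2}\varphi}\Big).
$$
Then we can normalize $\psi_j$ by $\int_{\beta_2}\psi_j=1$. Setting
$\eta=\int_{\beta_1}\psi_1$, we get $\int_{\beta_1}\psi_2=-\eta$ and
\begin{equation}\label{norm}
Q(\psi_1)=-Q(\overline{\psi_2})=\Re\eta>0 .
\end{equation}
Integration of $(\psi_1,\psi_2)$ is the real linear isomorphism
$$
\Pi_\eta:W\ni m_1\beta_1+m_2\beta_2\mapsto
(m_1\eta+m_2,\ -\overline{m_1}\eta+\overline{m_2})\in\CC^2 .
$$
Under it, $\rho$ acts by $(z_1,z_2)\mapsto(\omega z_1,\overline\omega z_2)$.

Choose $P\in\Sigma$ and a chain $\beta_3$ with boundary $P-\rho P$. If $\rho$
has a fixed point, we take $\beta_3=(1-\rho)\gamma$, where $\gamma$ is a path
from a chosen fixed point to $P$. We make these choices at a base point of
$\cM$ and transport them along paths.

\begin{definition}
The period map $per=(\eta,z):\widetilde\cM\to\cD=\BB\times\CC^2$ is given by
$$
z=\Big(\frac1{1-\omega}\int_{\beta_3}\psi_1,\
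\frac1{1-\overline\omega}\int_{\beta_3}\psi_2\Big).
$$
The group $\pi_1(\cM)$ acts on $\cD$ through projective transformations of
the two Hodge lines $(\eta:1:z_1)$ and $(-\eta:1:z_2)$. Its image is denoted
by $G$. The covering of $\cM$ corresponding to the kernel is the space
$\cM_{mk}$ of marked configurations.
\end{definition}

For $N=3$ these are the coordinates of \cite{MT}, up to the factors
$1-\omega^{\pm1}$. Other choices of $\beta_1,\beta_2,\beta_3$ change $per$ by
an automorphism of $\cD$. We use two properties of $per$.
\begin{enumerate}
\item The coordinate $\eta$ is a function on $\widetilde T$. It is the
Schwarz map of a Gauss equation with exponent differences
$|1-\mu_1-\mu_i|$, $i=2,3,4$, and is locally biholomorphic (see \cite{DM}).
\item A fiber of $\widetilde\cM\to\widetilde T$ is
$\widetilde{U_t}=\widetilde{C^0}$. On it, $z$ is a primitive of
$(\psi_1,\psi_2)$, and the loops in $C^0$ translate $z$ by all the elements
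of $\Pi_\eta\Lambda$.
\end{enumerate}
In particular, $per$ is an immersion.

\section{Period integrals of the monodromy curve}\label{sec:curve}
In this section we assume $N\in\{3,4,6\}$, so that $\Lambda$ is a lattice.

\subsection{The period lattice}
The period map is defined by the weighted points $(u_i,\mu_i)$ and the point
$1-x_1$, so we may renumber the pairs $(u_i,\mu_i)$. Replacing $\mu$ by
$1-\mu$ amounts to replacing $\rho$ by $\rho^{-1}$ and exchanging $\psi_1$
and $\psi_2$. Up to these operations, the solutions of (\ref{ball}) are as
follows. Here $g$ is the genus of $C$, and $d$ is defined in
Proposition \ref{prop:class}. The last column lists the numbers
$|1-\mu_1-\mu_i|^{-1}$.
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{case}&N&N\mu&g&d&\text{triangle}\\ \hline
\mathrm{I}&3&(1,1,2,2)&2&1&(3,\infty,\infty)\\
\mathrm{II}&4&(1,1,3,3)&3&2&(2,\infty,\infty)\\
\mathrm{III}&4&(1,2,2,3)&2&1&(4,4,\infty)\\
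\mathrm{IV}&6&(2,3,3,4)&2&1&(6,6,\infty)\\
\mathrm{V}&6&(1,4,4,3)&3&2&(3,6,6)\\
\mathrm{VI}&6&(1,3,3,5)&3&3&(3,3,\infty)\\
\mathrm{VII}&6&(1,2,4,5)&4&4&(2,6,\infty)\\ \hline
\mathrm{VIII}&6&(1,1,5,5)&5&12&(3/2,\infty,\infty)\\ \hline
\end{array}
$$
We use this numbering until the end of \S\ref{sec:theta}. Let $P_i$ denote a
point of $C$ over $u_i$. Except in case IV, $P_1$ is fixed by $\rho$, and we
use it to define $\beta_3$.

We identify $W$ with $\CC^2$ by $\Pi_\eta$ and set $A_\eta=\CC^2/\Lambda$.
The function $z$ induces a $\rho$-equivariant map
$$
\jmath:C\to A_\eta .
$$
Except in case IV, it is given by $\int_{P_1}^P(\psi_1,\psi_2)$. For $N=6$
the element $1-\rho$ is an automorphism of $A_\eta$, and
$\jmath(P)=(1-\rho)^{-1}\int_{\rho P}^P(\psi_1,\psi_2)$. In particular, for
$N=6$ every fixed point of $\rho$ is mapped to $0$. If $s$ is a local
parameter at $P_i$ and $n_i$ is the denominator of $\mu_i$, then
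\begin{equation}\label{orders}
\operatorname{ord}_s(z_1-z_1(P_i))=n_i(1-\mu_i),\qquad
\operatorname{ord}_s(z_2-z_2(P_i))=n_i\mu_i .
\end{equation}

\begin{proposition}\label{prop:lattice}
There are $\lambda_2,\lambda_3,\lambda_4\in W$ with sum zero which have the
following properties.
\begin{enumerate}
\item For $\varphi\in H^1(C)(\chi)$ and $l_i=\int_{\lambda_i}\varphi$, we have
$$
Q(\varphi)=\frac N4\Big(2\Im(\overline{l_2}\,l_3)
-\sum_{i=2}^4\cot(\pi\mu_i)|l_i|^2\Big).
$$
\item Except in case \textup{IV},
$\Lambda=\ZZ[\omega]\lambda_2\oplus\ZZ[\omega]\lambda_3$, and the points
$\jmath(P_2),\jmath(P_3)$ are represented by $e_i=\lambda_i/(1-\ee(\mu_i))$
for suitable $P_i$.
\item In case \textup{IV}, $\Lambda$ consists of the
$m_2\lambda_2+m_3\lambda_3$ with $m_i\in\ZZ[\omega]$ and
$m_2\equiv m_3 \bmod(1+\omega)$. The points $\jmath(P_2),\jmath(P_3)$ are
represented by $e_i=\frac32\lambda_i$ for suitable $P_i$.
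\end{enumerate}
\end{proposition}

\begin{proof}
Cut $\PP^1$ along arcs from $u_1$ to $u_2,u_3,u_4$ and lift the complement to
$C$. We get a hexagon. For suitable arcs, its positively oriented boundary
passes through $P_2,P_3,P_4$ in this order, and the other three vertices lie
over $u_1$. Let $\gamma_i$ be the side ending at $P_i$. The next side is
$-\rho_i\gamma_i$, where $\rho_i$ is the generator of the stabilizer of $P_i$
with $\chi(\rho_i)=\ee(\mu_i)$. We set $\lambda_i=(1-\rho_i)\gamma_i$.
A $\chi$-eigenfunction vanishes at the ramification points. Hence these
chains define linear forms on $H^1(C)(\chi)$, that is, elements of $W$.

(1) Represent $\varphi$ by a closed eigenform. By Stokes' theorem,
$Q(\varphi)/N$ is the signed area enclosed by the image of the boundary of
the hexagon under a primitive of $\varphi$. The images of the two sides at
$P_i$ differ by a rotation, so replacing them by segments does not change
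this area. The resulting polygon consists of a triangle with sides
$l_2,l_3,l_4$, of area $\frac12\Im(\overline{l_2}\,l_3)$, and three isosceles
triangles. With $y_i=\int_{\gamma_i}\varphi$, these have the areas
$-\frac12|y_i|^2\sin2\pi\mu_i=-\frac14|l_i|^2\cot\pi\mu_i$.

(2), (3) The group $H_1(C,\ZZ)$ is generated by the cycles in the inverse
image of the arcs. These are the combinations of the $\rho^k\lambda_i$ which
have no boundary over $u_1$, and $\lambda_4$ can be eliminated. In the
situation of (2) there is no boundary condition. The elements
$\lambda_2,\lambda_3$ are independent because $\Lambda$ spans $W$, and
$e_i=\gamma_i$.

In case IV there are two points over $u_1$, exchanged by $\rho$. The chains
$\lambda_2$ and $\lambda_3$ join them in opposite directions, which gives the
congruence. These two points are mapped to $3$-torsion points, and $P_2,P_3$
to $2$-torsion points. So $\jmath(P_i)=3\jmath(P_i)$ is represented by
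$3\gamma_i$.
\end{proof}

\subsection{The image of the curve}
\begin{proposition}\label{prop:class}
Let $2d$ be the self-intersection number of $\jmath_*[C]$. Then $d$ has the
value in the table, and the hermitian form of this class is
$$
H(z,z')=\frac d{\Re\eta}\,(z_1\overline{z_1'}+z_2\overline{z_2'}).
$$
\end{proposition}

\begin{proof}
The form is $\rho$-invariant and $\omega^2\neq1$, so it is diagonal, with
entries $h_1,h_2$. Let $\mathrm{vol}$ be the volume of $A_\eta$. Pairing the
class with $\frac\ii2dz_j\wedge d\overline{z_j}$ and using (\ref{norm}), we
get $h_1=h_2=\Re\eta/\mathrm{vol}$. Therefore
$d=h_1h_2\,\mathrm{vol}=(\Re\eta)^2/\mathrm{vol}$, which gives the formula
for $H$.

Put $s_i=\sin\pi\mu_i$. In the variables $l_2,l_3$, the form in
Proposition \ref{prop:lattice} (1) has determinant
$-N^2s_1/(16s_2s_3s_4)$. Let $\Delta$ be the determinant of the periods of
$\psi_1,\overline{\psi_2}$ over $\lambda_2,\lambda_3$, and let
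$m\in\{1,3\}$ be the index of $\Lambda$ in
$\ZZ[\omega]\lambda_2+\ZZ[\omega]\lambda_3$. Then
$$
(\Re\eta)^2=\frac{N^2s_1}{16s_2s_3s_4}|\Delta|^2,\qquad
\mathrm{vol}=m\,|\Delta|^2\sin^2\frac{2\pi}N .
$$
The quotient gives the values in the table.
\end{proof}

\begin{proposition}\label{prop:embed}
Let $\overline C=\jmath(C)$. The following hold for every $t\in T$.
\begin{enumerate}
\item In cases \textup{I--V}, $\jmath$ is an embedding.
\item In cases \textup{VI, VII}, $\jmath$ is birational onto $\overline C$.
The only singularity of $\overline C$ is a node at
$0=\jmath(P_1)=\jmath(P_4)$, with tangent cone $z_1z_2=0$.
\item In case \textup{VIII}, $\jmath$ is not birational onto $\overline C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n$ be the degree of $C\to\overline C$. By adjunction, the arithmetic
genus of $\overline C$ is $1+d/n^2$. So $n^2$ divides $d$, and $n=1$ in cases
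I--VI. In cases I--V we have $g=1+d$, which proves (1).

In cases VI and VII, (\ref{orders}) shows that the branches at $P_1$ and
$P_4$ are smooth and tangent to different coordinate axes. Suppose that $n=2$
in case VII. Then $\overline C$ is singular of arithmetic genus $2$, so its
geometric genus is at most $1$. This is impossible, since $dz_1$ and $dz_2$
are independent on it. Thus $n=1$. In both cases $1+d-g=1$, so there is
nothing besides this node.

In case VIII, four smooth branches pass through $0$. Two of them satisfy
$z_1=O(z_2^5)$, and the other two satisfy $z_2=O(z_1^5)$. If $n=1$, they are
distinct, and the $\delta$-invariant at $0$ is at least $4+5+5$. This exceeds
$1+d-g=8$.
\end{proof}

\section{Period map for marked cyclic coverings}\label{sec:period}
In this section we decide when $per$ has a single valued inverse.

\begin{lemma}\label{lem:dense}
Let $z:\widetilde{U_t}\to\CC^2$ be a holomorphic map with $dz_1/dz_2$
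non-constant. Suppose that the deck transformations which act on $z$ by
translations give a dense subgroup of $\CC^2$. Then $z$ has no single valued
inverse.
\end{lemma}

\begin{proof}
The map $(P,P')\mapsto z(P)-z(P')$ is locally biholomorphic at some pair
lying over two distinct points of $U_t$. At a nearby pair its value belongs
to the dense subgroup. After moving $P'$ by a deck transformation, we have
$z(P)=z(P')$.
\end{proof}

In cases I--VII, Schwarz's theorem applies to $\eta$. The projective
monodromy group $\Gamma$ is the triangle group in the table. Its invariant
disc is $\BB$, since $\Gamma$ preserves $\BB$. Let $\BB^0$ be the complement
of the elliptic points. Then $\Gamma$ acts freely on $\BB^0$, and $\eta$
induces an isomorphism $T\simeq\BB^0/\Gamma$.

\begin{lemma}\label{lem:indep}
In cases \textup{I--VII}, the map $\jmath:C_t\to A_\eta$ is determined by
$\eta\in\BB^0$ up to a power of $\rho$. In particular, the curve
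$\overline C=\overline C_\eta$ depends only on $\eta$.
\end{lemma}

\begin{proof}
Two points of $\widetilde T$ with the same $\eta$ lie over the same $t$. The
two maps $\jmath$ differ by a monodromy transformation $\gamma$ of
$(W,\Lambda)$ which fixes $\eta$. Since $\Gamma$ acts freely on $\BB^0$,
$\gamma$ is a scalar, hence a unit of $\ZZ[\omega]$. For $N=4,6$ it is
therefore a power of $\rho$. For $N=3$, the point $\jmath(P_2)$ has order $3$
and is fixed by $\rho$. It is also fixed by $\gamma$, because it is locally
constant on $\widetilde T$. This excludes $\gamma=-\rho^k$.
\end{proof}

\begin{theorem}\label{thm:list}
Let $\mu$ satisfy \textup{(\ref{ball})}, with $N$ arbitrary.
\begin{enumerate}
\item The period map has a single valued inverse if and only if $\mu$ is one
of the cases \textup{I--VII}, up to permutations and $\mu\mapsto1-\mu$.
\item In these cases, let $V^0$ be the set of
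$(\eta,z)\in\BB^0\times\CC^2$ such that the class of $z$ lies on
$\overline C_\eta$ and has trivial stabilizer in $\langle\rho\rangle$. Then
$V^0$ is a complex manifold, and $per$ induces isomorphisms
$$
\cM_{mk}\simeq V^0,\qquad \cM\simeq V^0/G .
$$
\item If $N\neq3,4,6$, the image of $per$ is dense in every fiber of
$\cD\to\BB$ which it meets. Hence no non-zero holomorphic function on $\cD$
vanishes on it.
\end{enumerate}
\end{theorem}

\begin{proof}
If $N\neq3,4,6$, then $\ZZ[\omega]$ is dense in $\CC$, so $\Lambda$ is dense
in $W$. Since $\eta$ is an open map, this proves (3). By
Lemma \ref{lem:dense}, there is no single valued inverse.

In case VIII, a general point of $\overline C$ has two distinct inverse
images in $C^0$. They lie over different values of $u$, because a non-trivial
power of $\rho$ has only finitely many fixed points on $A_\eta$. So again
there is no single valued inverse.

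Now consider cases I--VII. By Proposition \ref{prop:embed}, $\jmath$ maps
$C^0$ isomorphically onto the set of points of $\overline C$ with trivial
stabilizer. Together with Lemma \ref{lem:indep}, this shows that the image of
$per$ is $V^0$. Applied to the proper family of curves over a small disc in
$\BB^0$, it also shows that $V^0$ is a manifold and that
$per:\widetilde\cM\to V^0$ is locally biholomorphic. A point
$(\eta,z)\in V^0$ determines $t$ and the orbit of $\jmath^{-1}(z)$, hence
$u$. Thus the projection $\widetilde\cM\to\cM$ factors through a locally
biholomorphic map $V^0\to\cM$. This proves (1).

Suppose that $per(\gamma\tilde x)=per(\tilde x)$ with $\gamma\in\pi_1(\cM)$.
Near $\tilde x$, both $per$ and $per\circ\gamma$ are the local inverse of
$V^0\to\cM$. So $\gamma$ acts trivially on an open subset of $V^0$. The
functions $\eta,1,z_j$ are linearly independent there, so $\gamma$ acts
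trivially on $\cD$. Hence $\cM_{mk}\to V^0$ is injective, and (2) follows.
\end{proof}

\begin{remark}
In \cite{MT}, the image for case \textup{I} is stated to be the whole theta
divisor. The torsion sections and the fibers over elliptic points correspond
to degenerate configurations, and have to be removed as in \textup{(2)}.
\end{remark}

\section{Theta functions and the inverse of the period map}\label{sec:theta}
In this section we treat cases I--VII.

\subsection{The equation of the image}
By the Appell--Humbert theorem \cite{BL}, the sections of
$\mathcal O(\overline C)$ form the $d$-dimensional space $\cV$ of entire
functions satisfying
\begin{equation}\label{AH}
\theta(z+\lambda)=\alpha(\lambda)
\exp\big(\pi H(z,\lambda)+\tfrac\pi2H(\lambda,\lambda)\big)\theta(z)
\qquad(\lambda\in\Lambda).
\end{equation}
Here $|\alpha|=1$ and
$\alpha(\lambda+\lambda')=\alpha(\lambda)\alpha(\lambda')
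\ee(\frac12\Im H(\lambda,\lambda'))$.
Let $\vartheta\in\cV$ be an equation of $\overline C$, and write
$\partial_j=\partial/\partial z_j$. Since $\overline C$ is $\rho$-invariant,
so is $\alpha$, and $\rho^*\vartheta=\omega^\varepsilon\vartheta$ for some
$\varepsilon$. By (\ref{orders}) and Proposition \ref{prop:embed}, the leading
term of $\vartheta$ at $0$ and the value of $\varepsilon$ are
\begin{equation}\label{lead}
\begin{array}{c|ccc}
&\text{I, II, III, V}&\text{IV}&\text{VI, VII}\\ \hline
\text{leading term}&z_1&1&z_1z_2\\
\varepsilon&1&0&0
\end{array}
\end{equation}
In case IV we used that $\rho$ has no fixed point on $C\simeq\overline C$.

\begin{lemma}\label{lem:alpha}
For $N=6$, we have $\alpha(\lambda)=\ee(\frac12\Im H(\lambda,\rho\lambda))$.
For $N=3,4$, $\alpha$ is determined by its $\rho$-invariance and by
$$
\alpha(\lambda_i)=\ee\big(\tfrac12\Im H(e_i,\rho_ie_i)+\min(0,1-2\mu_i)\big)
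\qquad(i=2,3),
$$
where $\chi(\rho_i)=\ee(\mu_i)$.
\end{lemma}

\begin{proof}
For $N=6$, apply $\alpha$ to $\rho\lambda=\lambda+\rho^2\lambda$. For
$N=3,4$, the map $z\mapsto\rho_iz+\lambda_i$ fixes the smooth point $e_i$ of
$\vartheta=0$. By (\ref{AH}), it multiplies $d\vartheta(e_i)$ by
$\alpha(\lambda_i)\,\ee(\frac12\Im H(\rho_ie_i,e_i)+\mu_i)$. By
(\ref{orders}), it multiplies the conormal line by $\ee(\mu_i)$ if
$\mu_i\leq\frac12$, and by $\ee(-\mu_i)$ otherwise.
\end{proof}

The form $\Im H$ on $W$ does not depend on $\eta$, so neither does $\alpha$.
All the data in the next definition are given by
Propositions \ref{prop:lattice}, \ref{prop:class} and Lemma \ref{lem:alpha}.

\begin{definition}
For $m,n\geq0$ and $(\eta,z)\in\cD$, we set
$$
\Theta_{mn}(\eta,z)=\sum_{\lambda\in\Lambda}
\overline{\alpha(\lambda)}\,(z+\lambda)_1^m(z+\lambda)_2^n
\exp\big(-\pi H(z,\lambda)-\tfrac\pi2H(\lambda,\lambda)\big),
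$$
where $(z+\lambda)_j$ is the $j$-th coordinate of $z+\Pi_\eta\lambda$.
\end{definition}

These are theta functions in the canonical normalization. They are
holomorphic in $z$ and real analytic in $\eta$.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item We have $\Theta_{mn}\in\cV(\chi^{m-n})$. The inner product of
$\theta\in\cV$ with $\Theta_{mn}$ is a positive constant times the Taylor
coefficient of $z_1^mz_2^n$ in $\theta$.
\item Let $\omega_{\overline C}$ be the dualizing sheaf. For
$k\not\equiv\pm1\bmod N$, the residue map
$$
\cV(\chi^{\varepsilon+k})\to H^0(\omega_{\overline C})(\chi^k),\qquad
\theta\mapsto\frac{\theta\,dz_2}{\partial_1\vartheta}
=-\frac{\theta\,dz_1}{\partial_2\vartheta}
$$
is surjective. Its kernel is $\CC\vartheta$ if $k\equiv0$, and zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The series is the sum of the translates of $z_1^mz_2^n$ under the action
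defined by (\ref{AH}). This gives the first statement. Unfolding the sum, we
get
$$
\int_{A_\eta}\theta\,\overline{\Theta_{mn}}\,e^{-\pi H(z,z)}
=\int_{\CC^2}\theta\,\overline{z_1^mz_2^n}\,e^{-\pi H(z,z)} .
$$
The last integral converges absolutely, because $|\theta|e^{-\pi H(z,z)/2}$ is
bounded. Since $H$ is diagonal, integration in polar coordinates gives the
second statement.

(2) The form $dz_1\wedge dz_2$ is $\rho$-invariant, and the sequence
$$
0\to H^0(\Omega^2_{A_\eta})\to H^0(\Omega^2_{A_\eta}(\overline C))
\to H^0(\omega_{\overline C})\to H^1(\Omega^2_{A_\eta})
$$
is exact and equivariant. Only $\chi$ and $\overline\chi$ occur in its last
term.
\end{proof}

\begin{theorem}\label{thm:theta}
For every $\eta\in\BB^0$, we can take
$$
\vartheta=
\begin{cases}
\Theta_{10}(\eta,z)&\text{in cases \textup{I, II, III, V}},\\
\Theta_{00}(\eta,z)&\text{in case \textup{IV}},\\
\Theta_{00}(\eta,0)\Theta_{11}(\eta,z)-\Theta_{11}(\eta,0)\Theta_{00}(\eta,z)
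&\text{in cases \textup{VI, VII}}.
\end{cases}
$$
Thus the image $V^0=V(\vartheta)^0$ of $per$ is the set of zeros of
$\vartheta$ in $\BB^0\times\CC^2$ whose class in $A_\eta$ has trivial
stabilizer.
\end{theorem}

\begin{proof}
An invariant section of $\omega_{\overline C}$ descends to $\PP^1$. In cases
I--V it is holomorphic, hence zero. By Lemma \ref{lem:res} (2), we get
$\cV(\chi^\varepsilon)=\CC\vartheta$. The given series lies in this space,
and it is non-zero by (\ref{lead}) and Lemma \ref{lem:res} (1).

In cases VI and VII, the invariant sections are the multiples of
$d\log\frac{u-u_4}{u-u_1}$, which generates $\omega_{\overline C}$ at the
node. So $\cV(\chi^0)$ has a basis $\vartheta,\theta_0$ with
$\theta_0(0)\neq0$. By (\ref{lead}), the coefficients of $1$ and $z_1z_2$ are
independent linear forms on this space. Hence $\Theta_{00},\Theta_{11}$ is a
basis of it. Moreover $\Theta_{00}(\eta,0)$ is a positive multiple of
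$\|\Theta_{00}\|^2$. The given combination is therefore non-zero and vanishes
at $0$, so it is a multiple of $\vartheta$.
\end{proof}

\subsection{The inverse}
For cases I and II, inversion formulas are given in \cite{MT} and \cite{MOT}.
In the remaining cases we define $f(\eta,z)$ by the following table.
$$
\begin{array}{|c|c|c|c|c|}
\hline
\mathrm{III}&\mathrm{IV}&\mathrm{V}&\mathrm{VI}&\mathrm{VII}\\ \hline
(\partial_1\vartheta/\partial_2\vartheta)^2&
(\partial_1\vartheta/\partial_2\vartheta)^3&
(\Theta_{01}/\partial_2\vartheta)^2&
(\Theta_{03}/\partial_2\vartheta)^3&
(\Theta_{02}/\partial_2\vartheta)^2\\ \hline
\end{array}
$$
We set $f_i(\eta)=f(\eta,e_i)$ for $i=2,3$. There is one exception. In case
VII the numerator and the denominator both vanish at $e_2$, and we set
$f_2(\eta)=(\partial_2\Theta_{02}/\partial_2^2\vartheta)^2(\eta,e_2)$.

\begin{theorem}\label{thm:inverse}
In cases \textup{III--VII}, let $(\eta,z)$ be a period of $(x_1,x_2)\in\cM$.
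Then the configuration $(u_1,u_2,u_3,u_4,1-x_1)$ is projectively equivalent to
$$
\big(\infty,\ f_2(\eta),\ f_3(\eta),\ 0,\ f(\eta,z)\big).
$$
Thus $t$ and $1-x_1$ are cross-ratios of these five values, and $x_2$ is
given by \textup{(\ref{xtu})}.
\end{theorem}

For example, $(a,b_1,b_2)=(\frac43,\frac56,\frac23)$ is case V without
renumbering, and we get
$$
x_1=1-\frac{f_2(\eta)}{f(\eta,z)},\qquad
x_2=\frac{f_2(\eta)-f_3(\eta)}{f(\eta,z)-f_3(\eta)} .
$$

\begin{proof}
Set $R=(u-u_4)/(u-u_1)$. We first show that the pull back of $f$ to $C$ is a
non-zero constant multiple of $R$. On $C$ we have
$\partial_1\vartheta/\partial_2\vartheta=-\psi_2/\psi_1$. This is a constant
multiple of $R^{1/2}$ in case III and of $R^{1/3}$ in case IV.

In cases V, VI, VII, let $k=4,3,4$ respectively, and let
$\varphi=\prod(u-u_i)^{-\langle k\mu_i\rangle}du$. Then $\varphi/\psi_1$ is a
constant multiple of $R^{1/2}$, $R^{1/3}$, $R^{1/2}$ respectively. The node
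contributes only an invariant section to $\omega_{\overline C}$. So by
(\ref{CW}), $\varphi$ spans $H^0(\omega_{\overline C})(\chi^k)$. By
Lemma \ref{lem:res} (2), $\cV(\chi^{\varepsilon+k})$ is spanned by a function
$\theta$ with residue $\varphi$, and
$\theta/\partial_2\vartheta=-\varphi/\psi_1$ on $C$.

At $P_1$, the order of $\varphi$ is $1,2,1$, and that of
$\partial_1\vartheta$ is $0,1,1$. Hence
$\theta=\partial_1\vartheta\cdot\varphi/dz_2$ has order $n=1,3,2$. The
monomial $z_1^iz_2^j$ has order $5i+j$ at $P_1$. So the coefficient of
$z_2^n$ in $\theta$ is non-zero, and $\Theta_{0n}\neq0$. Since
$-n\equiv\varepsilon+k\bmod 6$, the function $\Theta_{0n}$ is a multiple of
$\theta$. This proves the assertion on $f$.

It remains to evaluate $f$ at $P_2$, $P_3$ and the points of $C^0$. The curve
$\overline C$ is smooth there, so $\partial_2\vartheta\neq0$ wherever
$\psi_1\neq0$. By (\ref{orders}), the only exception is $P_2$ in case VII.
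There $\partial_2\vartheta$ has a simple zero on $C$, and the tangent
direction is $\partial_2$. L'H\^opital's rule gives the value $f_2(\eta)$.
\end{proof}

\section{Coverings of arbitrary degree}\label{sec:general}
From now on we return to the numbering (\ref{mu}).

\subsection{A generic Torelli theorem}\label{subsec:generic}
\begin{theorem}\label{thm:generic}
Let $\mu$ satisfy \textup{(\ref{ball})}. There is a countable union
$Z\subset\cM$ of locally closed analytic sets of dimension at most one with
the following property. If $x\in\cM-Z$ and $x'\in\cM$ have a common period in
$\cD$, then some automorphism of $\PP^1$ sends $1-x_1$ to $1-x_1'$, and each
$u_i$ to a point $u_j'$ with $\mu_j=\mu_i$.
\end{theorem}

\begin{proof}
Cover $\widetilde\cM$ by countably many open sets embedded by $per$. Outside
a set $Z$ as above, two of the image surfaces which meet at a point have the
same germ there. Cutting this germ by $\eta=\mathrm{const}$, we get a
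biholomorphic germ $(\PP^1,1-x_1)\to(\PP^1,1-x_1')$ which preserves branches
of $\psi_1$ and $\psi_2$.

Let $s$ be a primitive of
$\sqrt{\psi_1\psi_2}=\mathrm{const}\cdot\prod(u-u_i)^{-1/2}du$. Then $u$ is an
elliptic function of $s$ of order two. Let $\Omega$ be its lattice. Its
critical points form a coset $S$ of $\frac12\Omega$. The function
$$
\kappa(s)=\frac d{ds}\log\frac{\psi_2}{\psi_1}
=\sum_i(2\mu_i-1)\frac d{ds}\log(u-u_i)
$$
is meromorphic on $\CC$, and it is the same for $x$ and $x'$. Its poles lie in
$S$, and its residue on the $\Omega$-coset $u=u_i$ is $2(2\mu_i-1)$.

These four residues have sum zero, and they are not all zero since $N\geq3$.
If at least three are non-zero, the differences of the poles generate
$\frac12\Omega$. If exactly two are non-zero, they are distinct, so the poles
with a given residue form one coset of $\Omega$. In both cases $\kappa$
determines $\Omega$ and $S$. Up to an automorphism of $\PP^1$, the map $u$ is
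the quotient of $\CC$ by the group generated by the point reflections at $S$.
The exponents are read off from the residues. This proves the theorem.
\end{proof}

\subsection{Totally ramified coverings}
We drop the assumption (\ref{ball}), and suppose that $Na$ and all the
$N\mu_i$ are prime to $N$. This always holds when $N$ is prime. Since
$a=\mu_2+\mu_3$, the degree $N$ is odd. The genus of $C$ is $g=N-1$.

Proposition \ref{prop:product} now applies to every non-trivial character.
So the marked Hodge filtration on the non-invariant part of $H^2(X,E_2)$ is
equivalent to that on $H^1(C,\Sigma)$. It is recorded by a point
$$
(\tau,\zeta)\in\mathbf H_g\times\CC^g .
$$
Here $\tau$ is the normalized period matrix of $C$ in the Siegel upper half
space, and $\zeta$ is the integral of the normalized forms from $P_1$ to
$P\in\Sigma$. Since $N(P_i-P_1)$ is principal, the integral from $P_1$ to
$P_i$ has the form $e_i=\epsilon_i'\tau+\epsilon_i''$ with a constant vector
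$\epsilon_i=(\epsilon_i',\epsilon_i'')\in\frac1N\ZZ^{2g}$. We take
$\epsilon_1=0$. We set
$$
\vartheta_\epsilon(\tau,y)=\sum_{n\in\ZZ^g}
\ee\big(\tfrac12(n+\epsilon')\tau\,{}^t(n+\epsilon')
+(n+\epsilon')\,{}^t(y+\epsilon'')\big),
$$
and define three functions of $y\in\CC^g$ by
$$
h_i(y)=\vartheta_{\epsilon_i}(\tau,y+\zeta)\,
\vartheta_{\epsilon_j+\epsilon_k}(\tau,y),\qquad\{i,j,k\}=\{1,2,4\}.
$$
Let $Y$ be the analytic set of all $(\tau,\zeta)$ such that $\tau$ is fixed
by the symplectic matrix of $\rho$ and $h_1,h_2,h_4$ are linearly dependent.
When the relation $c_1h_1+c_2h_2+c_4h_4=0$ is unique up to a scalar and
$c_4\neq0$, we set
$$
\Phi(\tau,\zeta)=-\ee(N\epsilon_2'\,{}^t\epsilon_4'')\,(c_1/c_4)^N .
$$
By Cramer's rule, $c_1/c_4$ is a quotient of two $2\times2$ determinants of
theta values.

\begin{theorem}\label{thm:prime}
Let $(\tau,\zeta)$ be a period of $(x_1,x_2)\in\cM$.
\begin{enumerate}
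\item The points $(\tau,\zeta)$ and $(\tau,e_3)$ lie in $Y$, the function
$\Phi$ is defined at both, and
$$
1-x_1=\Phi(\tau,\zeta),\qquad 1/t=\Phi(\tau,e_3).
$$
In particular, this period map has a single valued inverse.
\item The set $Y$ has dimension two at $(\tau,\zeta)$. Thus the periods are
Zariski dense in an irreducible component of $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $P$ vary on $\widetilde C$, and let $\mathcal E$ be the prime form.
Fay's identity \cite[Chapter II]{F} states that
$$
\sum\mathcal E(P,P_i)\,\mathcal E(P_j,P_k)\,
\vartheta_0(\tau,y+\zeta+e_i)\,\vartheta_0(\tau,y+e_j+e_k)=0,
$$
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,4)$. We also have
\begin{equation}\label{shift}
\vartheta_\epsilon(\tau,y+\delta'\tau+\delta'')=
\ee\big(-\tfrac12\delta'\tau\,{}^t\delta'
-\delta'\,{}^t(y+\epsilon''+\delta'')\big)\,
\vartheta_{\epsilon+\delta}(\tau,y).
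\end{equation}
So Fay's identity is a relation $\sum c_ih_i=0$ with
$c_i=C_i\,\ee(-\epsilon_i'\,{}^t\zeta)\,\mathcal E(P,P_i)$, where $C_i\neq0$
does not depend on $P$. The theta divisor is irreducible and is not stable
under a non-zero translation. Hence $h_1$ and $h_4$ are proportional only if
$P$ lies over $P_2$, and elsewhere the relation is unique.

When $P$ moves along the cycle whose period is the $j$-th unit vector,
$\mathcal E(P,P_1)/\mathcal E(P,P_4)$ is unchanged. Along the cycle whose
period is the $j$-th row of $\tau$, it is multiplied by $\ee(-(e_4)_j)$. So
$c_1/c_4$ is multiplied by $\ee((\epsilon_4')_j)$ and
$\ee(-(\epsilon_4'')_j)$ respectively. Therefore $(c_1/c_4)^N$ is a
meromorphic function on $C$ with divisor $N(P_1-P_4)$, that is, a constant
multiple of $u$. At $P=P_2$ we have $u=1$ and $c_2=0$, and (\ref{shift}) gives
$c_1/c_4=-h_4/h_1=-\ee(-\epsilon_2'\,{}^t\epsilon_4'')$.
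Since $N$ is odd, we get $\Phi=u$. We apply this to $P\in\Sigma$ and to $P_3$.

(2) By the addition formula, the $h_i$ are dependent if and only if the three
points $\frac12(\zeta+e_i-e_j-e_k)$ have collinear images on the Kummer
variety. We use two theorems on an indecomposable principally polarized
abelian variety with distinct points $e_1,e_2,e_4$.
\begin{itemize}
\item The set of $\zeta$ for which these images are collinear has dimension
at most one (Gunning and Welters, \cite[Theorem 0.5]{W}).
\item If this set contains a point $\zeta\neq e_1,e_2,e_4$ for which the
linear relation has three non-zero coefficients, then the variety is a
Jacobian (Krichever, \cite[Theorem 1.2]{Kr}).
\end{itemize}
By (1) and continuity, the hypotheses hold at every point $(\tau',\zeta')$ of
$Y$ near $(\tau,\zeta)$. So $\tau'$ is a period matrix of a curve $C'$. By
Torelli's theorem $\rho^2$, and hence $\rho$, is induced by an automorphism
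of $C'$. Each non-trivial power of $\rho$ has trace $-2$ on $H^1(C')$, so it
has exactly four fixed points. Since $H^1(C')$ has no invariant part, $C'$ is
a cyclic covering of $\PP^1$ with four branch points. Thus $\tau'$ lies in a
countable union of curves, and $Y$ has dimension at most two at
$(\tau,\zeta)$. The opposite inequality follows from (1).
\end{proof}

\section{The Schwarz map of Appell's system}\label{sec:appell}
In this section $a,b_1,b_2$ are complex numbers satisfying (\ref{nonint}).
We set
$$
\psi_\mu=u^{-\mu_1}(1-u)^{-\mu_2}(1-tu)^{-\mu_3}du,\qquad
\mu'=(1-\mu_4,1-\mu_3,1-\mu_2,1-\mu_1).
$$
By \cite[Theorem 2.4]{MSTY} (see also \cite[\S2]{MOT}), the solutions of
$F_2(a;b_1,b_2;a,a)$, multiplied by $(1-x_1)^{b_1}(1-x_2)^{b_2}$, are spanned
by two independent periods of $\psi_\mu$ and by
$$
\int^{1-x_1}\psi_\mu,\qquad (1-t)^{1-a}\int^{1-x_1}\psi_{\mu'} .
$$
The Schwarz map $\widetilde\cM\to\PP^3$ is the ratio of these four functions.

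\begin{theorem}\label{thm:appell}
The Schwarz map has a single valued inverse if and only if
$$
b_1=b_2=\frac a2,\qquad
a\in\Big\{\frac12,\ \frac23,\ \frac43,\ \frac32\Big\}.
$$
\end{theorem}

We first fix $t$ and study a primitive $z:\widetilde{U_t}\to\CC^2$ of
$(\psi_\mu,\psi_{\mu'})$. The group $\pi_1(U_t)$ acts on $z$ by affine maps
with linear part $\operatorname{diag}(\chi_1,\chi_2)$. Since
$\mu_i'-\mu_i=\pm(1-a)$, we have $\chi_1\neq\chi_2$. Since
$\mu_2+\mu_3=a\notin\ZZ$, neither character takes all its values in
$\{\pm1\}$.

Let $R\subset\CC^2$ be the ring generated by the values of $(\chi_1,\chi_2)$.
The translations in this affine group form an $R$-module $L\subset\CC^2$. The
projections of $R$ and $L$ to the $j$-th factor are denoted by $R_j$ and
$L_j$. Two Pochhammer loops give elements $(y_1,y_1')$ and $(y_2,y_2')$ of
$L$. The ratios $y_1/y_2$ and $y_1'/y_2'$ are Schwarz maps of irreducible
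Gauss equations, so they are non-constant holomorphic functions of $t$. We
choose $t$ such that these ratios are not real, are not complex conjugate to
each other, and do not lie in the countable field generated by $R_1$ and
$R_2$.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item Each $L_j$ is dense in $\CC$, and $L$ spans $\CC^2$ over $\RR$.
\item If $\chi_1,\chi_2$ are unitary and $\chi_2\neq\overline{\chi_1}$, then
$L$ is dense in $\CC^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $R_j\subset\RR$, it contains an element of absolute value in $(0,1)$.
Then $R_j$ is dense in $\RR$, and $L_j$ is dense in $\CC$. Otherwise $L_j$
has rank at least $2\operatorname{rank}R_j\geq4$. Its closure contains a real
line and the product of that line with a non-real number, so it is $\CC$.

The real algebra $\RR R\subset\CC^2$ is a field or contains $(1,0)$. In the
second case the real span of $L$ is $\RR L_1\times\RR L_2=\CC^2$. In the
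first case the two projections are distinct embeddings of this field in
$\CC$. So $\chi_2=\overline{\chi_1}$ and $\RR R=\{(c,\overline c)\mid
c\in\CC\}$. The two Pochhammer vectors are independent over this field by the
choice of $t$.

(2) Here $\RR R=\CC^2$. Suppose that $L$ is discrete, hence of rank four.
Since $\operatorname{rank}L_1\geq2\operatorname{rank}R_1\geq4$, the map
$L\to L_1$ is injective and $R_1$ has rank two. An element $(0,r)\in R$ maps
$L$ into the kernel of $L\to L_1$, so $r=0$. Thus $R\simeq R_1$ has rank two,
which contradicts $\RR R=\CC^2$. Hence the identity component of the closure
of $L$ is a non-zero module over the ring $\CC^2$. It contains a coordinate
axis, and $L$ is dense by (1).
\end{proof}

\begin{lemma}\label{lem:ends}
If $z$ has a single valued inverse, then all $\mu_i$ are real and
$0<\mu_i<1$.
\end{lemma}

\begin{proof}
Write a local coordinate at $u_i$ as $e^\xi$. Then
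$dz_j=e^{\nu_j\xi}k_j(e^\xi)\,d\xi$ with $k_j(0)\neq0$, where
$\nu_1=1-\mu_i$ and $\nu_2=1-\mu_i'$ are distinct and non-zero. It is enough
to show that $\nu_1,\nu_2$ are positive real numbers for every $i$.

Suppose not. After exchanging the indices if necessary, there is $\xi_0$ with
$$
\Re\xi_0<0,\qquad \Re(\nu_1\xi_0)>\max(0,\Re(\nu_2\xi_0)).
$$
Consider the discs of a fixed small radius about $n\xi_0$, for $n\to\infty$.
On these discs $z_1$ is injective, its image contains a disc about
$z_1(n\xi_0)$ whose radius tends to infinity, and $dz_2/dz_1\to0$ uniformly.
By Lemma \ref{lem:L} (1), we can translate the points $z(n\xi_0)$ by elements
of $L$ so that a subsequence converges to a point $(c_1,c_2)$. So the image
of $z$ contains graphs $z_2=g_n(z_1)$, where $g_n\to c_2$ uniformly on compact
subsets of $\CC$. They come from points whose projections to $U_t$ tend to
$u_i$.

The image of $z_2$ is open and stable under the dense group $L_2$. Hence
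$z_2(P)=c_2$ for some $P\in\widetilde{U_t}$. By Hurwitz's theorem,
$z_2-g_n(z_1)$ has zeros tending to $P$. Each of them has the same image
under $z$ as a point lying over a small neighborhood of $u_i$. This
contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:appell}]
Suppose that the Schwarz map has a single valued inverse. Then so does $z$.
By Lemmas \ref{lem:ends}, \ref{lem:L} (2) and \ref{lem:dense}, we get
$0<\mu_i<1$ and $\chi_2=\overline{\chi_1}$. Thus $\mu'=1-\mu$, which means
$$
b_1=b_2=b,\qquad a=2b,\qquad \mu=(1-b,b,b,1-b),\qquad 0<b<1 .
$$
If $b$ were irrational, $R$ would be dense in $\{(c,\overline c)\}$ and $L$
would be dense in $\CC^2$. So $b$ is rational.

For every rational $b$ of this kind, we claim that the Schwarz map is
projectively equivalent to $(\eta:1:z_1:z_2)$, where $(\eta,z_1,z_2)$ is now
the period map. The functions $(1-t)^{1-a}\int_{\beta_k}\psi_{\mu'}$, $k=1,2$,
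are solutions depending only on $t$, so they are linear combinations of
periods of $\psi_\mu$. After division by $\int_{\beta_2}\psi_\mu$ they become
polynomials of degree at most one in $\eta$, with ratio $-\eta$. Hence the
second is constant. Moreover, an integral over $\beta_3$ is a difference of
two branches of the indefinite integral. This proves the claim.

By Theorem \ref{thm:list}, the inverse is therefore single valued exactly for
$b=\frac13,\frac23$ (case I) and $b=\frac14,\frac34$ (case II).
\end{proof}

\end{document}
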